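\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\cong{\simeq}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\O{{\mathcal O}}
\def\H{{\mathcal H}}
\def\R{{\mathcal R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Non-embedding Prym--canonical maps]{The locus of non-embedding Prym--canonical maps via invariant pencils of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ciliberto, Dedieu, Galati and Knutsen: in genus $g\geq 5$, the Prym curves whose Prym--canonical bundle is globally generated but not very ample form an irreducible unirational variety of dimension $2g+1$.
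\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Prym curve} of genus $g$ is a smooth connected complex projective curve $C$ of genus $g$ together with a line bundle $\eta$ of order two. Write $\R_g$ for their moduli space, and $\R^0_g\subset\R_g$ for the locus where $\omega_C\otimes\eta$ is globally generated but not very ample. The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Ciliberto--Dedieu--Galati--Knutsen {\cite[Thm.~1.1]{cdgk}}]\label{thm:main}
For every $g\geq5$, the variety $\R^0_g$ is irreducible and unirational, and $\dim\R^0_g=2g+1$. It is contained in the tetragonal locus: if $(C,\eta)\in\R^0_g$, then $C$ carries a $g^1_4$.
\end{thm}

The proof in \cite{cdgk} uses singular plane models with prescribed tangencies. It depends on the results of Arbarello and Cornalba \cite{ac} on linear systems with assigned nodes and on plane models of general tetragonal curves. An addendum shows that these models reach every component of $\R_g^0$, by means of logarithmic Severi varieties and stable reduction. The dimension is obtained from a classification of the non-birational Prym--canonical maps.

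We replace all these steps by one parameter count on the \'etale double cover $X$ of $C$. The $g^1_4$ on $C$ has two double fibres. Its square root is a quadruple cover $X\to\PP^1$ with an involution, and in general this cover is simply branched. The curve $X$ is then cut out in a $\PP^2$--bundle by an invariant pencil of conics. Invariance is a linear condition, so for each splitting type of the bundles involved the equations vary in a vector space. We show that only one type has enough parameters to fill a component of the relevant Hurwitz space. This gives irreducibility and unirationality together, and the dimension follows in a few lines. Beyond basic curve theory, we use only Riemann's existence theorem and the splitting of vector bundles on $\PP^1$.

Several ingredients are known. The link between $\R_g^0$ and covers with two double fibres is from \cite[Lemma~2.1 and \S4]{cdgk}, and a lower bound on the dimension of components is also used in the addendum there. The quadruple cover $X\to\PP^1$ occurs in the ramified trigonal construction of Lange and Ortega \cite[\S2]{lo}. The description of quadruple covers by conics is due to Schreyer \cite{sch} and Casnati--Ekedahl \cite{ce}, and Kanev \cite{ka} applied it to unirationality questions. For covers without involution, the count by splitting types and inequalities like those of Claim~\ref{cl:ineq} are standard, cf.\ \cite[\S4]{dp} and \cite[\S4]{cl}. Our contribution is to carry out this count equivariantly on $X$. Everything we need from these papers is proved below.

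Section~\ref{sec:prelim} contains the reduction to a Hurwitz space and the facts on bundles and conics. Irreducibility and unirationality are the subject of \S\ref{sec:irr}. In \S\ref{sec:dim} we find the dimension and give an example.

\section{Preliminary results}\label{sec:prelim}

Throughout, $g\geq5$, and $z$ is the affine coordinate on $\PP^1$.

\subsection{From Prym curves to covers with an involution}\label{ssec:prym}

For a Prym curve $(C,\eta)$ and an effective divisor $Z$ on $C$, Riemann--Roch gives
\[
h^0(\omega_C\otimes\eta(-Z))=g-1-\deg Z+h^0(\eta(Z)).
\]
So $\omega_C\otimes\eta$ has a base point exactly when $\eta\cong\O_C(p-q)$ for two points $p,q$, in which case $C$ is hyperelliptic. It fails to be very ample exactly when $\eta\cong\O_C(D-D')$ with $D,D'$ effective of degree $2$. For $(C,\eta)\in\R^0_g$ the divisors $D,D'$ must therefore be disjoint, and there is a function $\varphi:C\to\PP^1$ with
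\begin{equation}\label{eq:phi}
\divi\varphi=2D-2D',\qquad D,D'\in\Sym^2C\ \text{disjoint},\qquad D\not\sim D'.
\end{equation}
As $\deg\varphi=4$, this already gives the last assertion of Theorem~\ref{thm:main}.

The branch divisor of any $\varphi$ satisfying \eqref{eq:phi} is $2[0]+2[\infty]+\Delta_\varphi$, where $\Delta_\varphi$ is effective of degree $2g+2$. Let $\H$ be the Hurwitz space of those pairs $(C,\varphi)$ for which $\Delta_\varphi$ is reduced and supported in $\CC^*$. By Riemann's existence theorem (see e.g.\ \cite{rw}), $\H$ exists as a coarse moduli space and is finite and \'etale over the space of such divisors. Note here that the condition $D\not\sim D'$ is open and closed, because $D-D'$ is $2$--torsion. Thus \emph{every component of $\H$ has dimension $2g+2$}. There is a morphism
\[
\rho:\H\to\R_g,\qquad (C,\varphi)\mapsto(C,\O_C(D-D')).
\]

Call \emph{symmetric cover} a triple $(X,u,\iota)$, where $X$ is a smooth connected projective curve, $u:X\to\PP^1$ has degree $4$ and is simply branched over $4g+4$ points, all in $\CC^*$, and $\iota$ is a fixed point free involution with $u\circ\iota=-u$. The genus of $X$ is $2g-1$.

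Points of $\H$ are the same as symmetric covers. Indeed, given $(C,\varphi)\in\H$, the function $\varphi$ has even divisor and is not a square, so adjoining $u=\sqrt\varphi$ gives a connected \'etale double cover $\pi:X\to C$. The divisors $u^*[0]=\pi^*D$ and $u^*[\infty]=\pi^*D'$ are reduced, and over $\CC^*$ the map $u$ is the base change of $\varphi$ by $z\mapsto z^2$. Conversely, a symmetric cover gives $(X/\iota,u^2)\in\H$; here $u^2$ is not a square on $X/\iota$ because $\pm u$ are not invariant.

The monodromy group of a symmetric cover is transitive and generated by transpositions, so it is $S_4$. In particular:
\begin{equation}\label{eq:prim}
\text{the monodromy of $u$ preserves no partition of a fibre into two pairs.}
\end{equation}

\begin{lemma}\label{lem:dense}
The space $\H$ is nonempty, and $\rho(\H)$ is a dense subset of $\R^0_g$.
\end{lemma}

\begin{proof}
Choose transpositions $\tau_1,\dots,\tau_{g+1}$ generating $S_4$. The branch cycles $(12)(34)$, $(12)(34)$, $\tau_1,\tau_1,\dots,\tau_{g+1},\tau_{g+1}$, with the first two placed at $0$ and $\infty$, define a cover of genus $g$ that does not factor through $z\mapsto z^2$. This is a point of $\H$.

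Let $(C,\varphi)\in\H$. If $C$ were hyperelliptic, then $\varphi$, having degree $4\leq g$, would factor through the $g^1_2$, contrary to \eqref{eq:prim}. Hence $\rho(\H)\subset\R^0_g$.

For density, let $\{C_b\}_{b\in B}$ be the universal family of genus $g$ curves with level $3$ structure. The triples $(b,D,D')$ with $D,D'\in\Sym^2C_b$ form a smooth variety of dimension $3g+1$, in which $2D\sim2D'$ is locally given by $g$ equations. The divisor of a function determines it up to a scalar. So each component of the variety $Y$ of pairs $(b,\varphi)$ satisfying \eqref{eq:phi} has dimension at least $2g+2$. The map $Y\to\Sym^{2g+2}\PP^1$ given by $\Delta_\varphi$ has finite fibres by Riemann's existence theorem, hence it is dominant on each component. Therefore the pairs that belong to $\H$ are dense in $Y$. Since the image of $Y$ in $\R_g$ contains $\R^0_g$, the lemma follows.
\end{proof}

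\subsection{Equivariant bundles on the line}\label{ssec:equiv}

An \emph{equivariant bundle} is a vector bundle $W$ on $\PP^1$ with a linear involution lifting $z\mapsto-z$. Its \emph{signs} are the eigenvalues on the fibres over $0$ and $\infty$, and $s(W)$ is the total number of minus signs. We write $H^i_+(W)$ for the invariant part of $H^i(W)$, and use $h^i_+$ and $\chi_+$ accordingly.

Every such $W$ is a sum of equivariant line bundles. To see this, let $m$ be the largest degree in an ordinary splitting of $W$. An eigenvector in $H^0(W(-m[\infty]))$ defines an invariant line subbundle that is a direct summand. Averaging a projection onto it gives an invariant complement, and we conclude by induction.

Let $M$ be an equivariant line bundle and $q(z)=z^2$. The invariant part $N$ of $q_*M$ is a line bundle, and $q^*N\to M$ vanishes, simply, just at the fixed points with sign $-$. So $M$ is determined by its degree and signs, $\deg M\equiv s(M)\bmod 2$, and
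\begin{equation}\label{eq:nu}
h^i_+(M)=h^i\bigl(\O_{\PP^1}(\nu(M))\bigr),\qquad\text{where}\quad\nu(M):=\tfrac12(\deg M-s(M)).
\end{equation}
In particular,
\begin{equation}\label{eq:van}
h^1_+(M)=0\iff\deg M\geq s(M)-2.
\end{equation}
This holds whenever $\deg M\geq-1$, and fails whenever $\deg M<-2$. Summing \eqref{eq:nu} over a splitting, we get
\begin{equation}\label{eq:chi}
\chi_+(W)=\rk W+\tfrac12(\deg W-s(W)).
\end{equation}

\subsection{The pencil of conics}\label{ssec:conics}

Let $(X,u,\iota)$ be a symmetric cover and $\omega_u=\omega_X\otimes u^*\omega_{\PP^1}^{-1}$. By duality $u_*\omega_u=(u_*\O_X)^\vee$, so evaluation at $1$ is a surjection $u_*\omega_u\to\O_{\PP^1}$. Define equivariant bundles
\[
E=\ker(u_*\omega_u\to\O_{\PP^1}),\qquad F=\ker\bigl(\Sym^2E\to u_*(\omega_u^{2})\bigr).
\]
The trace gives a splitting $u_*\O_X=\O_{\PP^1}\oplus E^\vee$. We denote by $\PP(E)$ the bundle of one-dimensional quotients of $E$. Parts (i) and (ii) of the next lemma are a special case of \cite{ce}.

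\begin{lemma}\label{lem:conics}
\textup{(i)} The curve $X$ embeds equivariantly in $\PP(E)$, as the zero scheme of the conics in $F\subset\Sym^2E$. No three points of a fibre of $u$ are collinear.

\textup{(ii)} The bundles $E$ and $F$ have ranks $3$ and $2$, and both have degree $2g+2$.

\textup{(iii)} At each of $0$ and $\infty$, the signs of $E$ are $+,-,-$ and those of $F$ are $+,+$.
\end{lemma}

\begin{proof}
Let $Z=\Spec A$ be the fibre of $u$ over a point $t$, so that $H^0(\omega_u|_Z)=A^\vee$ and $E_t=\{\lambda\in A^\vee:\lambda(1)=0\}$. Suppose $0\neq\lambda\in A^\vee$, viewed as a section, vanishes on a subscheme $Z'$ of length $3$. Then $\lambda$ is killed by a maximal ideal of $A$, so $\lambda(1)\neq0$. Hence $E_t\to H^0(\omega_u|_{Z'})$ is bijective for every such $Z'$. It follows that $E_t$ embeds $Z$ in a plane, with no subscheme of length $3$ on a line. Two independent conics through $Z$ thus have no common line, and by B\'ezout $Z$ is their complete intersection. Consequently $\Sym^2E_t\to H^0(\omega_u^2|_Z)$ has a two-dimensional kernel and is onto. This proves (i) and gives the ranks.

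For a line bundle $L$ on $X$, Riemann--Roch gives $\deg u_*L=\deg L-(2g+2)$. As $\deg\omega_u=4g+4$, we get $\deg E=2g+2$ and $\deg F=4\deg E-3(2g+2)=2g+2$.

Finally, $\iota$ exchanges in pairs the four points over $0$, and those over $\infty$. So at either point both $u_*\omega_u$ and $u_*(\omega_u^2)$ have signs $+,+,-,-$. Then $E$ has signs $+,-,-$, the bundle $\Sym^2E$ has exactly two minus signs, and $F$ has none.
\end{proof}

\section{Irreducibility and unirationality of $\R^0_g$}\label{sec:irr}

By Lemma~\ref{lem:dense}, these two properties of $\R_g^0$ follow from the next statement.

\begin{proposition}\label{prop:irr}
The Hurwitz space $\H$ is irreducible and unirational.
\end{proposition}

The \emph{type} of a point of $\H$ is the isomorphism class of its pair of equivariant bundles $(E,F)$. Fix a type that occurs, and split it into equivariant line bundles:
\[
E=E_1\oplus E_2\oplus E_3,\qquad F=F_1\oplus F_2,
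\]
of degrees $e_1\leq e_2\leq e_3$ and $f_1\leq f_2$. By Lemma~\ref{lem:conics}, $f_1$ and $f_2$ are even, and
\[
e_1+e_2+e_3=f_1+f_2=2g+2.
\]

\begin{claim}\label{cl:ineq}
One has $2e_1\geq f_1$, $e_1+e_3\geq f_2$ and $2e_2\geq f_2$. Only finitely many types occur.
\end{claim}

\begin{proof}
A cover $X$ of this type is given by two quadratic forms $Q_1,Q_2$ in fibre coordinates $x_1,x_2,x_3$. The coefficient of $x_ix_j$ in $Q_k$ is a section of $E_iE_jF_k^{-1}$, so it vanishes if $e_i+e_j<f_k$.

If $2e_1<f_1$, the irreducible curve $X$ contains the section $x_2=x_3=0$, which is absurd. If $e_1+e_3<f_2$, then $Q_2$ does not involve $x_1$, and if $2e_2<f_2$, then $x_3$ divides $Q_2$. In both cases $Q_2$ is a pair of lines in each unramified fibre. These lines divide the four points into two pairs, contradicting \eqref{eq:prim}.

The second inequality says $e_2\leq f_1$. Thus $e_1\leq e_2\leq f_1\leq2e_1$, so all five degrees are nonnegative, and the number of types is finite.
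\end{proof}

Put $V=\Sym^2E\otimes F^\vee$. Each $\sigma\in H^0_+(V)$ defines an invariant subscheme $X_\sigma\subset\PP(E)$. Let $U\subset H^0_+(V)$ be the Zariski open set where $X_\sigma$, with its projection and involution, is a symmetric cover. Taking quotients by the involution gives a morphism
\[
\alpha:U\to\H.
\]
By Lemma~\ref{lem:conics}(i), its image contains all points of type $(E,F)$.

\begin{claim}\label{cl:count}
One has $\dim\alpha(U)\leq2g+2+h^1_+(V)-h^1_+(\End E)-h^1_+(\End F)$.
\end{claim}

\begin{proof}
The group $G$ of equivariant automorphisms of the pair $(E,F)$ has dimension $h^0_+(\End E)+h^0_+(\End F)$. It acts on $U$, and $\alpha$ is constant on its orbits. The identity component of the stabilizer of $\sigma\in U$ fixes the four points of a general fibre of $X_\sigma$. No three of these are collinear, so it acts on $E$ by scalars. Its action on $F$ is then determined, since $\sigma:F\to\Sym^2E$ is injective. So stabilizers have dimension at most $1$, and
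\[
\dim\alpha(U)\leq h^0_+(V)-h^0_+(\End E)-h^0_+(\End F)+1.
\]
By Lemma~\ref{lem:conics}, the triple $(\rk,\deg,s)$ is $(12,4g+4,8)$ for $V$, it is $(9,0,8)$ for $\End E$, and it is $(4,0,0)$ for $\End F$. By \eqref{eq:chi} the values of $\chi_+$ are $2g+10$, $5$ and $4$. Now substitute $h^0_+=\chi_++h^1_+$.
\end{proof}

\begin{claim}\label{cl:rigid}
If $\dim\alpha(U)=2g+2$, then $h^1_+(\End E)=h^1_+(\End F)=0$ and $e_1\geq3$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:ineq}, the only summands of $V$ that can have negative degree are
\[
M_1=E_1^2F_2^{-1}\quad\text{and}\quad M_2=E_1E_2F_2^{-1}.
\]
We compare them with the summands $N_1=E_1E_3^{-1}$ and $N_2=E_1E_2^{-1}$ of $\End E$. As $F$ has only plus signs, $s(M_1)=0$ and $s(M_2)=s(N_2)$. Hence
\begin{equation}\label{eq:compare}
\begin{aligned}
2\nu(M_1)-2\nu(N_1)&\geq e_1+e_3-f_2\geq0,\\
2\nu(M_2)-2\nu(N_2)&=2e_2-f_2\geq0.
\end{aligned}
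\end{equation}
So $h^1_+(M_i)\leq h^1_+(N_i)$ by \eqref{eq:nu}, and
\[
h^1_+(V)=h^1_+(M_1)+h^1_+(M_2)\leq h^1_+(N_1)+h^1_+(N_2)\leq h^1_+(\End E\oplus\End F).
\]
By Claim~\ref{cl:count} and the hypothesis, equality holds throughout. Thus $h^1_+(M_i)=h^1_+(N_i)$ for $i=1,2$, and $h^1_+$ vanishes on all other summands of $\End E\oplus\End F$. Applying \eqref{eq:van} to $E_2E_3^{-1}$ and $F_1F_2^{-1}$, we get
\[
e_3\leq e_2+2,\qquad g\leq f_1\leq f_2\leq g+2.
\]
In particular $2e_1\geq f_1\geq5$, so $e_1\geq3$.

It remains to see that $h^1_+(N_i)=0$. The function $h^1(\O_{\PP^1}(\nu))$ is strictly decreasing in $\nu$ as long as it is positive. So $h^1_+(N_i)>0$ would force $\nu(M_i)=\nu(N_i)$. For $i=1$ this is excluded by \eqref{eq:compare}, since
\[
2(e_1+e_3)\geq e_1+(2g+2)>2g+4\geq2f_2.
\]
If $h^1_+(N_2)>0$, then $e_1\leq e_2-2$ by \eqref{eq:van}. Together with $e_3\leq e_2+2$ this gives $3e_2\geq2g+2$, whence $2e_2>g+2\geq f_2$. So \eqref{eq:compare} excludes this case too.
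\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irr}]
We check that at most one type satisfies the conclusion of Claim~\ref{cl:rigid}. The even integers $f_1\leq f_2$ have sum $2g+2$ and differ by at most $2$, which determines $F$. For $E$, condition \eqref{eq:van} reads
\[
|e_i-e_j|\leq2-s(E_iE_j^{-1})\qquad\text{for all }i,j.
\]
By Lemma~\ref{lem:conics}(iii), there are two possibilities, up to order, for the signs of the three summands at $(0,\infty)$.
\begin{itemize}
\item The signs are $(+,+),(-,-),(-,-)$. Then the degrees are $e,e,e$ for some $e$, and $2g+2=3e$.
\item The signs are $(+,-),(-,+),(-,-)$. Then the first two degrees equal the same odd number $e$. The third is even, so it is $e\pm1$, and $2g+2=3e\pm1$.
\end{itemize}
So $g$ determines which case holds, as well as the degree and signs of each summand. Hence it determines $E$.

Now $\H$ is nonempty, has pure dimension $2g+2$, and is covered by the finitely many sets $\alpha(U)$. Each component of $\H$ is therefore the closure of some $\alpha(U)$ of dimension $2g+2$. We have just seen that only one type can give such a set. Thus $\H$ is dominated by a single $U$, which is an open subset of a vector space.
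\end{proof}

\section{Dimension of $\R^0_g$}\label{sec:dim}

The following completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:dim}
The general fibre of $\rho:\H\to\R^0_g$ has dimension $1$. Hence $\dim\R^0_g=2g+1$.
\end{proposition}

\begin{proof}
By Claims~\ref{cl:ineq} and~\ref{cl:rigid}, we have $e_1\geq3$ on a dense open subset $\H'\subset\H$. Let $(C,\varphi)\in\H'$. Since $\pi^*(D+D')=u^*([0]+[\infty])$ and $h^0(E^\vee(2))=0$, the splitting $u_*\O_X=\O_{\PP^1}\oplus E^\vee$ gives
\[
H^0\bigl(X,\pi^*(D+D')\bigr)=\langle u^{-1},1,u\rangle.
\]
Taking invariants, we find $h^0(C,D+D')=1$. So the coboundary map
\[
H^0\bigl(\O_{D+D'}(D+D')\bigr)\to H^1(\O_C)
\]
is injective. Up to a sign on the summand supported on $D'$, it is the differential at $(D,D')$ of the difference map $\Sym^2C\times\Sym^2C\to\Pic^0(C)$. Therefore $(D,D')$ is an isolated point of the fibre of this map over $\eta=\O_C(D-D')$.

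A given $(C,\eta)$ has only finitely many such isolated points, and each determines $\varphi$ up to a scalar. Rescaling $\varphi$ moves its branch points and leaves $(C,\eta)$ unchanged. So the nonempty fibres of $\rho|_{\H'}$ have dimension exactly $1$, and we conclude by Lemma~\ref{lem:dense}.
\end{proof}

\begin{example}
For $g=5$ the general type has $(e_1,e_2,e_3)=(4,4,4)$ and $(f_1,f_2)=(6,6)$. A general point of $\R^0_5$ thus comes from a curve $X\subset\PP^1\times\PP^2$ with equations
\[
a_k(x)+z\,b_k(x)+z^2c_k(x)=0,\qquad k=1,2,
\]
where $a_k,c_k\in\langle x_1^2,x_2^2,x_2x_3,x_3^2\rangle$ and $b_k\in\langle x_1x_2,x_1x_3\rangle$. The involution changes the signs of $z$ and $x_1$. There are $20$ coefficients and the $G$--orbits have dimension $8$. Rescaling $z$ removes one more parameter, leaving $11=2g+1$.
\end{example}

\end{document}
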